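\documentclass[10pt,reqno]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{innerAssumption}{Assumption}
\newenvironment{Assumption}[1]{\renewcommand\theinnerAssumption{#1}\innerAssumption}{\endinnerAssumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A sharp convergence theorem for extended Lagrangian systems\\ and for Car--Parrinello dynamics with Coulomb nuclei}
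\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Extended Lagrangian methods replace the minimization step of molecular dynamics by a fast Newtonian motion with a small fictitious mass $\eps$. We prove that the resulting error in the nuclear positions and velocities is of order $\eps$, for any number of latent variables and for nonlinear self-consistency equations. This settles a problem left open by An, Lin and Lindsey, who obtained this rate for one latent variable and a quadratic energy. The general bound known so far was $\eps^{1/2}$. In the second part we prove the same rate for the Car--Parrinello equations of the Kohn--Sham and Hartree--Fock models with point nuclei and no truncation of the basis, and we show that it is optimal. For suitable initial velocities of the orbitals we also identify the leading error: up to $O(\eps^2)$, the nuclei follow the Born--Oppenheimer dynamics with a renormalized mass tensor.
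\end{abstract}

\section{Introduction}

We determine the rate of convergence of extended Lagrangian molecular dynamics, first with finitely many latent variables (Theorem \ref{T:I}) and then for the Car--Parrinello equations in the continuum (Theorem \ref{T:II}). Let us begin with the problem and its history. In Born--Oppenheimer dynamics the nuclear positions solve
\begin{equation}\label{BO}
M\ddot r_*=F(r_*)-\partial_rQ(r_*,\varphi(r_*)),
\end{equation}
where $M$ is the mass matrix, $F$ is an external force, and $\varphi(r)$ minimizes an energy $x\mapsto Q(r,x)$. The latent variable $x$ may describe orbitals or induced dipoles. To avoid a minimization at every time step, Car and Parrinello \cite{CP} proposed to give $x$ a small mass $\eps$ and to solve
\begin{equation}\label{XL}
\left\{\begin{aligned}
M\ddot r&=F(r)-\partial_rQ(r,x),\\
\eps\ddot x&=-\partial_xQ(r,x).
\end{aligned}\right.
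\end{equation}
Heuristically, $x$ oscillates around $\varphi(r)$ with frequency $\eps^{-1/2}$ and amplitude $\eps^{1/2}$. The force on the nuclei is then wrong by $\eps^{1/2}$, but one expects most of this error to average out.

Pastore, Smargiassi and Buda \cite{PSB} explained the role of the spectral gap in this picture. Bornemann and Sch\"utte \cite{BS} proved that, under a nondegeneracy condition, the error of the Car--Parrinello method is $O(\eps^{1/2})$. Lin, Lu and Shao \cite{LLS} obtained the order $\eps$ for a related method in the linear response regime. The work closest to ours is that of An, Lin and Lindsey \cite{ALL}, who study \eqref{XL} with $x\in\R^{d'}$ and
\begin{equation}\label{quad}
Q(r,x)=\tfrac12\,x\cdot A(r)x-b(r)\cdot x,\qquad A(r)>0.
\end{equation}
They call the initial data \emph{compatible} if $x(0)=\varphi(r(0))$ and $\dot x(0)$ is bounded, and \emph{optimally compatible} if in addition $\dot x(0)=\partial\varphi(r(0))\dot r(0)$. For $d'=1$ they prove
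\begin{equation}\label{conj}
|r-r_*|+|\dot r-\dot r_*|\le C\eps,\qquad
|x-\varphi(r_*)|\le\begin{cases}C\eps^{1/2}&\text{for compatible data,}\\ C\eps&\text{for optimally compatible data.}\end{cases}
\end{equation}
For $d'>1$ they obtain only the order $\eps^{1/2}$. Their computations indicate that \eqref{conj} holds and is sharp for every $d'$, and they leave this open. Their argument for $d'=1$ uses the commutativity of the frequency matrices at different times.

Our first result, Theorem \ref{T:I}, proves \eqref{conj} for every $d'$, and for nonquadratic $Q$. No condition is imposed on the multiplicities, crossings or resonances of the fast frequencies.

Our second result, Theorem \ref{T:II}, concerns the Car--Parrinello equations themselves. Here $x$ is an orthonormal family of orbitals in a periodic cell, and the second equation of \eqref{XL} is a constrained system of nonlinear wave equations with moving Coulomb singularities. We prove \eqref{conj} for all finite energy solutions, with the orbitals measured in $H^1$. A plane wave cutoff $K$ adds $O(K^{-1})$ to the nuclear error, with no relation required between $K$ and $\eps$. To our knowledge, no convergence result was available for point nuclei without truncation of the basis. We further prove that, for optimally compatible data, the nuclear positions follow the dynamics with mass tensor $M+\eps g(r)$ up to $O(\eps^2)$, where $g$ is the Gram matrix of the derivatives of the ground state. This justifies the mass renormalization derived formally by Tangney and Scandolo \cite{TS,Ta} and by Bl\"ochl \cite{Bl}.

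The proofs never diagonalize the fast dynamics. We add to the nuclear momentum the momentum of the latent variables in the directions $\partial_j\varphi$. This cancels the part of the force which is linear in $x-\varphi(r)$, a cancellation that appears at a formal level in \cite[Section III.B]{Ta}. The remaining terms are quadratic, or total derivatives up to quadratic errors, and we control them by the energy of the fast oscillation. The use of this energy is classical for strongly constrained systems \cite{RU,Bo}. To differentiate the ground state in spite of its cusps, we use a change of variables due to Hunziker \cite{Hu}.

Section \ref{S:2} contains a stability lemma and its application to \eqref{XL}. In Section \ref{S:3} we construct solutions of the Car--Parrinello equations, prove their convergence, and check our hypotheses in the reduced Hartree--Fock model. Appendix \ref{S:App} establishes the regularity of the ground state.

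\section{Extended Lagrangian systems: the sharp rate}\label{S:2}

Let $\cO\subset\R^d$ be open and let $M$ be a symmetric positive definite matrix. Let $f\in C^1(\cO;\R^d)$, and let $g$ be a $C^2$ map from $\cO$ to the symmetric nonnegative $d\times d$ matrices. We write $\partial_j=\partial/\partial r^j$ and sum over repeated indices. We set $M_\eps=M+\eps g$, and denote by $\partial g(r)(b,b)$ the vector with components $b\cdot\partial_jg(r)b$.

Fix a solution $r_*\colon[0,T]\to\cO$ of $M\ddot r_*=f(r_*)$. Fix $\varrho\in(0,1/2]$ such that the closed $\varrho$-neighbourhood of $r_*([0,T])$ lies in $\cO$. The \emph{renormalized equation} is
\begin{equation}\label{ren}
\frac{d}{dt}\big(M_\eps(q)\dot q\big)=f(q)+\frac\eps2\,\partial g(q)(\dot q,\dot q),\qquad q(0)=r_*(0),\quad\dot q(0)=\dot r_*(0).
\end{equation}
In the variables $q$ and $\pi=M_\eps(q)\dot q$ it reads $(\dot q,\dot\pi)=Y_\eps(q,\pi)$, where $Y$ is $C^1$ in $(\eps,q,\pi)$. Hence, for small $\eps$, its solution $q_\eps$ exists on $[0,T]$ and
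\begin{equation}\label{qr}
|q_\eps-r_*|+|\dot q_\eps-\dot r_*|\le C\eps.
\end{equation}

\subsection{A stability lemma}

Both convergence theorems will follow from the next statement. In the applications $e$ is the energy of the fast oscillation.

\begin{lemma}\label{L:stab}
For every $C_0$ there exist $C,\eps_0>0$ with the following property. Let $0<\eps\le\eps_0$, $\kappa\ge0$ and $\tau\in(0,T]$. Let $r\in C^2([0,\tau];\R^d)$ have the same initial position and velocity as $r_*$, and satisfy $|r-r_*|+|\dot r-\dot r_*|\le\varrho$. Let $e\colon[0,\tau]\to[0,C_0]$ and $u,U,W\colon[0,\tau]\to\R^d$ be $C^1$, and let $w\colon[0,\tau]\to\R^d$ be continuous. Set
\[
p=M_\eps(r)\dot r+u,\qquad\theta=e+\eps^2+\kappa,
\]
and suppose that
\begin{align}
&|u|\le C_0\sqrt{\eps e},\qquad|U|+|W|\le C_0\eps\sqrt e,\qquad|M\ddot r-f(r)|\le C_0\sqrt e,\label{H1}\\
&|\dot U-u|+|\dot W-w|\le C_0\theta,\label{H2}\\
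&\big|\dot p-f(r)-\tfrac\eps2\partial g(r)(\dot r,\dot r)-w\big|\le C_0\theta,\label{H3}\\
&|\dot e+w\cdot\dot r+u\cdot\ddot r|\le C_0\theta.\label{H4}
\end{align}
Then, with $\sigma=\theta(0)$, we have on $[0,\tau]$
\[
e\le C\sigma,\qquad|r-q_\eps|\le C\big(\sigma+\sqrt{\eps e(0)}\big),\qquad|\dot r-\dot q_\eps|\le C\big(\sigma+\sqrt{\eps\sigma}\big).
\]
\end{lemma}

\begin{proof}
We take $\eps_0\le1$. Then $\dot r$, $\ddot r$ and $u$ are bounded, and $\eps\sqrt e\le\theta$. Put $a=M^{-1}f$ and
\[
\tilde e=e+W\cdot\dot r+U\cdot a(r).
\]
By \eqref{H1}, $|\tilde e-e|\le e/2+C\eps^2$. Moreover,
\begin{align*}
\dot{\tilde e}={}&(\dot e+w\cdot\dot r+u\cdot\ddot r)+(\dot W-w)\cdot\dot r+(\dot U-u)\cdot a(r)\\
&+W\cdot\ddot r+U\cdot\partial a(r)\dot r+u\cdot(a(r)-\ddot r).
\end{align*}
The first three terms are $O(\theta)$ by \eqref{H4} and \eqref{H2}. By \eqref{H1}, the next two are $O(\eps\sqrt e)$ and the last is $O(\sqrt\eps\,e)$. Thus $e(t)\le C\sigma+C\int_0^te$, and Gronwall's inequality gives $\theta\le C\sigma$.

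Next, $\dot r=M_\eps(r)^{-1}(p-u)$ and $\eps|u|\le C\theta$. Therefore \eqref{H2} and \eqref{H3} give
\[
\frac d{dt}\big(r+M^{-1}U,\ p-W\big)=Y_\eps(r,p)+O(\theta).
\]
Since $|U|+|W|\le C\sigma$ and $p(0)-\pi(0)=u(0)$, integration yields
\[
(r,p)(t)=(q_\eps,\pi)(0)+\int_0^tY_\eps(r,p)\,ds+O\big(\sigma+\sqrt{\eps e(0)}\big).
\]
Both $(r,p)$ and $(q_\eps,\pi)$ remain in a fixed compact set, on which $Y_\eps$ is Lipschitz uniformly in $\eps$. Gronwall's inequality gives $|r-q_\eps|+|p-\pi|\le C(\sigma+\sqrt{\eps e(0)})$. Finally,
$|\dot r-\dot q_\eps|\le C(|r-q_\eps|+|p-\pi|+|u|)$, and $|u|\le C\sqrt{\eps\sigma}$.
\end{proof}

\subsection{Convergence theorem I}

We now consider \eqref{XL} with $x\in\R^{d'}$.

\begin{Assumption}{\bf(A)}\label{A}\quad
\begin{enumerate}[\upshape1)]
\item $F\in C^1(\cO;\R^d)$ and $Q\in C^3(\cO\times\R^{d'})$.
\item There is $\varphi\in C^3(\cO;\R^{d'})$ such that, for every $r\in\cO$, $\partial_xQ(r,\varphi(r))=0$ and $\partial_x^2Q(r,\varphi(r))$ is positive definite.
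\end{enumerate}
\end{Assumption}

\begin{remark}
In \cite{ALL}, $Q$ is given by \eqref{quad} with $A,b$ of class $C^3$, and $F$ is of class $C^2$. Assumption \ref{A} then holds with $\varphi=A^{-1}b$.
\end{remark}

We set
\[
E_0(r)=Q(r,\varphi(r)),\quad f=F-\partial E_0,\quad\xi_j=\partial_j\varphi,\quad\xi_{jk}=\partial_k\xi_j,\quad g_{jk}=\xi_j\cdot\xi_k.
\]
With this choice, $M\ddot r_*=f(r_*)$ is equation \eqref{BO}. Along a solution of \eqref{XL} we write
\[
\delta=x-\varphi(r),\qquad\eta=\dot\delta=\dot x-\xi_k\dot r^k,\qquad D=|\delta|^2+\eps|\eta|^2.
\]

\begin{theorem}[Convergence Theorem I]\label{T:I}
Let Assumption \ref{A} hold. There exist $\sigma_0,C>0$ such that, if $r(0)=r_*(0)$, $\dot r(0)=\dot r_*(0)$ and $\sigma:=D(0)+\eps^2\le\sigma_0$, then the solution of \eqref{XL} exists on $[0,T]$ and satisfies
\begin{gather}
D\le C\sigma,\qquad|r-r_*|+|\dot r-\dot r_*|\le C(\eps+\sigma),\label{est1}\\
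|r-q_\eps|\le C\big(\sigma+\sqrt{\eps D(0)}\big),\qquad|\dot r-\dot q_\eps|\le C\big(\sigma+\sqrt{\eps\sigma}\big).\label{est2}
\end{gather}
In particular, \eqref{conj} holds for every $d'$ and all small $\eps$. For optimally compatible data, also $|r-q_\eps|\le C\eps^2$.
\end{theorem}

\begin{proof}
Let $P(r,\delta)=Q(r,\varphi(r)+\delta)-E_0(r)$. This function is $C^3$, and $P$ and $\partial_\delta P$ vanish at $\delta=0$ for every $r$. After decreasing $\varrho$, we have for $|\delta|\le\varrho$ and $r$ within $\varrho$ of $r_*([0,T])$
\[
c|\delta|^2\le P(r,\delta)\le C|\delta|^2,\qquad|\partial_rP(r,\delta)|\le C|\delta|^2.
\]
Take $\sigma_0<\varrho^2$. Let $[0,\tau]$ be the largest subinterval of $[0,T]$ on which the solution exists and
\begin{equation}\label{boot}
|r-r_*|+|\dot r-\dot r_*|\le\varrho,\qquad D\le\varrho^2.
\end{equation}
On this interval define
\[
e=\tfrac\eps2|\eta|^2+P(r,\delta),\quad u_j=\eps\,\eta\cdot\xi_j,\quad w_j=\eps\,\eta\cdot\xi_{jk}\dot r^k,\quad U_j=\eps\,\delta\cdot\xi_j,\quad W_j=\eps\,\delta\cdot\xi_{jk}\dot r^k.
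\]
Then $e$ is comparable to $D$, and \eqref{H1} is immediate. Since $\varphi\in C^3$ and $\ddot r$ is bounded, $\dot U-u$ and $\dot W-w$ are $O(\eps|\delta|)$. This gives \eqref{H2} with $\kappa=0$.

We have $p_j=(M\dot r)_j+\eps\,\dot x\cdot\xi_j$, and so
\begin{align*}
\dot p_j&=F_j-\partial_jQ-\partial_xQ\cdot\xi_j+\eps\,\dot x\cdot\xi_{jk}\dot r^k\\
&=f_j-\partial_jP+w_j+\eps\,\xi_i\cdot\xi_{jk}\,\dot r^i\dot r^k.
\end{align*}
The last term equals $\frac\eps2\dot r\cdot\partial_jg\,\dot r$, which proves \eqref{H3}. Finally, $\eps\dot\eta=-\partial_\delta P-\eps(\xi_{jk}\dot r^j\dot r^k+\xi_j\ddot r^j)$, whence
\[
\dot e=\partial_rP\cdot\dot r-w\cdot\dot r-u\cdot\ddot r.
\]
This proves \eqref{H4}. Lemma \ref{L:stab} and \eqref{qr} now give \eqref{est1}--\eqref{est2} on $[0,\tau]$. If $\sigma_0$ is small, both inequalities in \eqref{boot} are strict at time $\tau$, so $\tau=T$.

For compatible data $D(0)=O(\eps)$, and for optimally compatible data $D(0)=0$. Since $|x-\varphi(r_*)|\le\sqrt D+C|r-r_*|$, the last assertions follow.
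\end{proof}

\section{Car--Parrinello dynamics with Coulomb nuclei}\label{S:3}

Let $\Omega=\R^3/\Gamma$ be a flat torus, with reciprocal lattice $\Gamma^*$ and periodic Coulomb potential
\[
G(y)=\frac{4\pi}{|\Omega|}\sum_{k\in\Gamma^*\setminus\{0\}}\frac{e^{ik\cdot y}}{|k|^2}.
\]
The function $G$ is smooth away from $0$, and $G(y)-|y|^{-1}$ is smooth near $0$. There are $n$ nuclei, with charges $Z_m>0$ and positions $r=(R_1,\dots,R_n)\in\R^d$, $d=3n$. We denote by $\cR$ the set of configurations whose points are distinct in $\Omega$, and put
\[
V_r=-\sum_mZ_mG(\cdot-R_m),\qquad E_{nn}(r)=\sum_{m<m'}Z_mZ_{m'}G(R_m-R_{m'}).
\]
The orbitals form a row vector $\Psi=(\psi_1,\dots,\psi_N)$ of real functions. We write $H^s=H^s(\Omega;\R^N)$, with norm $\|\cdot\|_s$. We denote by $[\Phi,\Psi]$ the matrix $(\int\varphi_a\psi_b)_{a,b}$, extended by duality, and set $\la\Phi,\Psi\ra=\tr[\Phi,\Psi]$. On $\cM=\{\Psi\in H^1:[\Psi,\Psi]=I\}$ we consider the energy
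\begin{align*}
E(r,\Psi)&=\frac12\int|\nabla\Psi|^2+\int V_r|\Psi|^2+\cF(\Psi)+E_{nn}(r),\\
\cF(\Psi)&=\frac12\iint G(y-z)\Big(|\Psi(y)|^2|\Psi(z)|^2-\alpha\big(\Psi(y)\cdot\Psi(z)\big)^2\Big)dy\,dz+\int h(|\Psi|^2).
\end{align*}

\begin{Assumption}{\bf(B)}\label{B}
$\alpha\in[0,1]$, $h\in C^1([0,\infty))\cap C^\infty((0,\infty))$, and $|h'(\rho)|\le C(1+\rho^{1/2})$.
\end{Assumption}

This includes the Hartree--Fock model ($\alpha=1$, $h=0$), the reduced Hartree--Fock model ($\alpha=0$, $h=0$), and Kohn--Sham models with a local functional such as $h(\rho)=-c\rho^{4/3}$. The gradient of $E$ in $\Psi$ is $E'(r,\Psi)=-\Delta\Psi+2V_r\Psi+\cF'(\Psi)$, where
\[
\cF'(\Psi)_a=2(G*|\Psi|^2)\psi_a-2\alpha\sum_b\big(G*(\psi_a\psi_b)\big)\psi_b+2h'(|\Psi|^2)\psi_a.
\]
Since $G\in L^2$, the map $\cF'$ is continuous from $L^4$ to $H^0$, and bounded on bounded sets. Hardy's inequality gives
\begin{equation}\label{Hardy}
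\|V_r\Psi\|_0\le C\|\Psi\|_1,\qquad|\la\partial_jV_r\Phi,\Psi\ra|\le C\|\Phi\|_1\|\Psi\|_1.
\end{equation}
By density of smooth functions, it follows that $(r,\Psi)\mapsto V_r\Psi$ is continuous from $\cR\times H^1$ to $H^0$, and that $E$ is $C^1$ on $\cR\times H^1$. We also have
\begin{equation}\label{lower}
E(r,\Psi)\ge c\|\Psi\|_1^2+E_{nn}(r)-C,\qquad\Psi\in\cM.
\end{equation}
Indeed, the double integral in $\cF$ is bounded below because $G$ is, and $\int|\Psi|^3\le C\|\Psi\|_1^{3/2}$ on $\cM$. Finally, $E(r,\Psi O)=E(r,\Psi)$ for $O\in O(N)$, so the matrix $[\Psi,E'(r,\Psi)]$ is symmetric.

\subsection{The equations and their solutions}

For $K\in(0,\infty]$, let $\Pi_K$ be the projection on the Fourier modes with $|k|\le K$. Thus $\Pi_\infty$ is the identity. The Car--Parrinello equations are
\begin{equation}\label{CPeq}
\left\{\begin{aligned}
M\ddot r&=-\partial_rE(r,\Psi),\\
\eps\ddot\Psi&=-\Pi_KE'(r,\Psi)+\Psi\Lambda,\qquad\Psi=\Pi_K\Psi\in\cM.
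\end{aligned}\right.
\end{equation}
A \emph{solution} consists of a $C^2$ curve $r$ in $\cR$, a curve $\Psi\in C(H^1)\cap C^1(H^0)$ and a locally bounded symmetric matrix $\Lambda(t)$, which satisfy \eqref{CPeq} in distributions and $[\Psi(0),\dot\Psi(0)]=0$. The last condition says that the orbitals are not initially rotating among themselves.

We shall often apply the Leibniz rule to $[a,b]$ with $a\in C(H^1)\cap C^1(H^0)$ and $b\in C(H^0)\cap C^1(H^{-1})$. It follows by taking difference quotients. If $b\in C(H^0)$ is only Lipschitz in $H^{-1}$, then $[a,b]$ is locally Lipschitz and the rule holds almost everywhere.

\begin{proposition}\label{P:exist}
Let Assumption \ref{B} hold, and let $\eps>0$, $K\in(0,\infty]$. Let $r_0\in\cR$, $r_1\in\R^d$, $\Psi_0\in\cM$ and $\Psi_1\in H^0$, with $\Psi_0,\Psi_1$ in the range of $\Pi_K$ and $[\Psi_0,\Psi_1]=0$. Then \eqref{CPeq} has a solution on $[0,\infty)$ with these initial positions and velocities. Every solution conserves
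\[
\mathcal E=\tfrac12\dot r\cdot M\dot r+\tfrac\eps2\|\dot\Psi\|_0^2+E(r,\Psi),
\]
satisfies $\dot\Psi\in C^1(H^{-1})$, and obeys
\begin{equation}\label{Lambda}
[\Psi,\dot\Psi]=0,\qquad\Lambda=[\Psi,E'(r,\Psi)]-\eps[\dot\Psi,\dot\Psi].
\end{equation}
\end{proposition}

\begin{proof}
We use standard facts on the linear equation $\eps\ddot\Psi-\Delta\Psi=S$ with data in $H^1\times H^0$ and $S\in L^1(0,T;H^0)$. Its solution is unique, belongs to $C(H^1)\cap C^1(H^0)$, and satisfies the energy identity. It also satisfies the Strichartz estimate
\begin{equation}\label{Str}
\|\Psi\|_{L^4(0,T;L^{12})}\le C_{\eps,T}\big(\|\Psi(0)\|_1+\|\dot\Psi(0)\|_0+\|S\|_{L^1(0,T;H^0)}\big).
\end{equation}
This is proved on $\R^3$ in \cite{GV}, and passes to $\Omega$ by finite speed of propagation.

\emph{Conservation laws.} The matrix $[\Psi,\dot\Psi]$ is skew by the constraint, while
\[
\eps\frac d{dt}[\Psi,\dot\Psi]=\eps[\dot\Psi,\dot\Psi]-[\Psi,E']+\Lambda
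\]
is symmetric. Both sides therefore vanish. This proves \eqref{Lambda}, and shows that $\Lambda$ is continuous and $\ddot\Psi\in C(H^{-1})$. The linear energy identity gives
\[
\frac d{dt}\Big(\frac\eps2\|\dot\Psi\|_0^2+\frac12\int|\nabla\Psi|^2\Big)=-\la2V_r\Psi+\cF'(\Psi),\dot\Psi\ra.
\]
The rest of $E$ has a $\Psi$-gradient which is continuous with values in $H^0$. The chain rule thus applies to it along $(r,\Psi)$, and we get $\dot{\mathcal E}=0$.

\emph{Existence.} For $K<\infty$, define $\Lambda$ by \eqref{Lambda}. Then \eqref{CPeq} is given by a continuous vector field on a finite-dimensional tangent bundle. Peano's theorem gives a local solution, which extends to all times by conservation of $\mathcal E$ and \eqref{lower}.

For $K=\infty$, take such solutions $(r^K,\Psi^K,\Lambda^K)$ with large finite $K$ and data
\begin{equation}\label{proj}
\Psi_0^K=\Pi_K\Psi_0\,[\Pi_K\Psi_0,\Pi_K\Psi_0]^{-1/2},\qquad\Psi_1^K=\Pi_K\Psi_1-\Psi_0^K[\Psi_0^K,\Pi_K\Psi_1].
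\end{equation}
On every $[0,T]$, the energy bounds $\Psi^K$ in $L^\infty(H^1)\cap W^{1,\infty}(H^0)$ and keeps $r^K$ away from collisions. By \eqref{Hardy} and \eqref{Lambda}, $\ddot r^K$ and $\Lambda^K$ are bounded, and $\eps\ddot\Psi^K-\Delta\Psi^K$ is bounded in $L^\infty(H^0)$. Hence $\Psi^K$ is bounded in $L^4(L^{12})$ by \eqref{Str}.

Along a diagonal subsequence, $r^K\to r$ in $C^1$, $\Lambda^K\to\Lambda$ weakly-$*$, $\Psi^K\to\Psi$ in $C(L^4)$ and $\dot\Psi^K\to\dot\Psi$ in $C(H^{-1})$. By interpolation, $\Psi^K\to\Psi$ in $L^4(L^8)$. Since $\nabla G\in L^{4/3}$, the forces $\int\partial_jV_{r^K}|\Psi^K|^2$ converge in $L^2(0,T)$. We can therefore pass to the limit in both equations. The linear theory gives $\Psi\in C(H^1)\cap C^1(H^0)$, and then $r\in C^2$.
\end{proof}

\subsection{Nondegenerate ground states}

A critical point $\varphi\in\cM$ of $E(r,\cdot)$ solves $E'(r,\varphi)=\varphi\Lambda_\varphi$, where $\Lambda_\varphi=[\varphi,E'(r,\varphi)]$. By \eqref{Hardy}, it belongs to $H^2$ and is therefore continuous. If $\min_\Omega|\varphi|>0$, its Hessian is the symmetric operator
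\[
L\zeta=-\Delta\zeta+2V_r\zeta+\cF''(\varphi)\zeta-\zeta\Lambda_\varphi,
\]
and $\cF''(\varphi)$ is bounded on $H^0$.

\begin{Assumption}{\bf(C)}\label{C}
For each $r$ in an open set $\cO\subset\cR$ we are given an $O(N)$-orbit $\cG(r)\subset\cM$ of critical points of $E(r,\cdot)$, such that:
\begin{enumerate}[\upshape1)]
\item $r\mapsto\cG(r)$ is continuous for the Hausdorff distance in $H^1$;
\item $\min_\Omega|\varphi|>0$ for $\varphi\in\cG(r)$;
\item $\la L\zeta,\zeta\ra>0$ for $\varphi\in\cG(r)$ and every $\zeta\in H^1\setminus\{0\}$ with $[\varphi,\zeta]=0$.
\end{enumerate}
\end{Assumption}

\begin{remark}\label{R:C}
Condition 3) is the usual nondegeneracy condition for insulators, see for instance \cite{CCM}. Condition 1) is automatic if $\cG(r)$ is the set of all global minimizers. Indeed, as $r\to r^0$, minimizers are bounded in $H^1$ by \eqref{lower}, and their weak limits are minimizers at $r^0$. Convergence of the energies makes the convergence strong.
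\end{remark}

From now on Assumptions \ref{B} and \ref{C} are in force. We put $E_0(r)=E(r,\varphi)$ for $\varphi\in\cG(r)$. The next result is proved in Appendix \ref{S:App}.

\begin{proposition}\label{P:reg}
Near each point of $\cO$ there is a section $\Phi(r)\in\cG(r)$ which is $C^i$ with values in $H^{2-i}$, for $i=0,1,2,3$. The functions $E_0$, $\Lambda_\Phi$, $A_j:=[\Phi,\partial_j\Phi]$ and $\la\partial_j\Phi,\partial_k\Phi\ra$ are $C^\infty$.
\end{proposition}

The matrices $A_j$ are skew. Set $\cD_j\zeta=\partial_j\zeta-\zeta A_j$, and define
\[
\xi_j=\cD_j\Phi\in H^1,\qquad\xi_{jk}=\cD_k\xi_j\in H^0,\qquad\xi_{jkl}=\cD_l\xi_{jk}\in H^{-1},\qquad g_{jk}=\la\xi_j,\xi_k\ra.
\]
If $\Phi$ is replaced by $\Phi O(r)$, each $\xi$ is multiplied on the right by $O(r)$. We may therefore regard the $\xi$'s as functions of $r\in\cO$ and $\varphi\in\cG(r)$, continuous in the indicated spaces. The matrix $g$ is a smooth function of $r$ alone.

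\begin{lemma}\label{L:id}
For $r\in\cO$, $\varphi\in\cG(r)$ and $b\in\R^d$,
\begin{gather}
[\varphi,\xi_j]=0,\qquad\la\xi_i,\xi_{jk}\ra b^ib^k=\tfrac12\,b\cdot\partial_jg\,b,\qquad\partial_jE_0(r)=\partial_jE(r,\varphi),\label{id1}\\
L\xi_j+2\,\partial_jV_r\,\varphi=\varphi S_j,\label{id2}
\end{gather}
where the matrices $S_j$ are locally bounded in $r$. Moreover, $g(r)$ is positive definite.
\end{lemma}

\begin{proof}
We may take $\varphi=\Phi(r)$. The first identity follows from the definition of $A_j$. It implies
\[
\la\xi_i,\xi_{jk}\ra=\la\xi_i,\partial_j\partial_k\Phi-\xi_kA_j-\xi_jA_k\ra,
\]
which is symmetric in $j,k$. Since $A_j$ is skew, $\partial_jg_{ik}=\la\xi_{ij},\xi_k\ra+\la\xi_i,\xi_{kj}\ra$. This gives the second identity. The third holds because $\la\Phi\Lambda_\Phi,\partial_j\Phi\ra=\tr(\Lambda_\Phi A_j)=0$.

Differentiating $E'(r,\Phi)=\Phi\Lambda_\Phi$ in $r^j$ gives $L\partial_j\Phi+2\partial_jV_r\Phi=\Phi\,\partial_j\Lambda_\Phi$. Differentiating $E'(r,\Phi O)=E'(r,\Phi)O$ in $O$ gives $L(\Phi A_j)=\Phi(\Lambda_\Phi A_j-A_j\Lambda_\Phi)$. Subtracting, we get \eqref{id2}.

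Finally, suppose that $b^j\xi_j=0$. By \eqref{id2}, $(b^j\partial_jV_r)\varphi\in H^0$, so $b^j\partial_jV_r\in L^2$ by Assumption \ref{C}-2). No nonzero directional derivative of $|y|^{-1}$ is square integrable near $0$. Hence $b=0$.
\end{proof}

Let $\Psi\in\cM$ satisfy $\dist_{H^0}(\Psi,\cG(r))<1$. Then $[\Phi(r),\Psi]$ is invertible. Its polar decomposition gives a unique $\varphi\in\cG(r)$ for which $[\varphi,\Psi]$ is symmetric and positive definite. This $\varphi$ is the point of $\cG(r)$ closest to $\Psi$ in $H^0$. We write $\delta=\Psi-\varphi$. The symmetry of $[\varphi,\delta]$ and the constraint $[\Psi,\Psi]=I$ give
\begin{equation}\label{gauge}
[\varphi,\delta]=-\tfrac12[\delta,\delta].
\end{equation}

\begin{lemma}\label{L:coer}
Let $r$ range in a compact subset of $\cO$. There exist $c,C,\varrho_0>0$ such that, if $\|\delta\|_1\le\varrho_0$, then
\begin{gather}
\|E'(r,\Psi)-\Psi\Lambda_\varphi-L\delta\|_0\le C\|\delta\|_1^2,\label{Taylor}\\
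c\|\delta\|_1^2\le E(r,\Psi)-E_0(r)\le C\|\delta\|_1^2.\label{coer}
\end{gather}
\end{lemma}

\begin{proof}
The function in \eqref{Taylor} equals $\cF'(\varphi+\delta)-\cF'(\varphi)-\cF''(\varphi)\delta$. The nonlocal part of $\cF'$ is a continuous cubic map from $H^1$ to $H^0$, so its remainder is $O(\|\delta\|_1^2)$. The local part is the map $z\mapsto2h'(|z|^2)z$. It is smooth near the values of $\varphi$, which lie in a compact subset of $\R^N\setminus\{0\}$, and it is $O(1+|z|^2)$ everywhere. Its remainder at $\varphi(y)$ is therefore at most $C|\delta(y)|^2$, whatever the size of $\delta(y)$. Since $H^1\subset L^4$, we get \eqref{Taylor}.

By \eqref{gauge}, $\la E'(r,\varphi),\delta\ra=-\frac12\la\delta\Lambda_\varphi,\delta\ra$. Integrating the remainder estimate along the segment from $\varphi$ to $\Psi$, we obtain
\[
E(r,\Psi)-E_0(r)=\tfrac12\la L\delta,\delta\ra+O(\|\delta\|_1^3).
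\]
As a form on $H^1$, $L$ is a compact perturbation of $1-\Delta$. Thus Assumption \ref{C}-3) gives $\la L\zeta,\zeta\ra\ge c\|\zeta\|_1^2$ whenever $[\varphi,\zeta]=0$. The constant is locally uniform in $r$, because the form is norm continuous in $r$. Apply this to $\zeta=\delta-\varphi[\varphi,\delta]$, which differs from $\delta$ by $O(\|\delta\|_0^2)$ in $H^1$. This proves \eqref{coer}.
\end{proof}

\subsection{Convergence theorem II}

Let $r_*\colon[0,T]\to\cO$ be a Born--Oppenheimer trajectory, that is, a solution of $M\ddot r_*=-\partial E_0(r_*)$. Let $q_\eps$ solve \eqref{ren} with $f=-\partial E_0$. This is the motion generated by the Lagrangian
\[
\tfrac12\,\dot q\cdot\big(M+\eps g(q)\big)\dot q-E_0(q).
\]
Along a solution of \eqref{CPeq}, as long as $r\in\cO$ and $\dist_{H^0}(\Psi,\cG(r))<1$, we define $\varphi$ and $\delta$ as above. We evaluate the $\xi$'s at $(r,\varphi)$ and set
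\[
\eta=\dot\Psi-\xi_k\dot r^k,\qquad D=\|\delta\|_1^2+\eps\|\eta\|_0^2.
\]

\begin{theorem}[Convergence Theorem II]\label{T:II}
Let Assumptions \ref{B} and \ref{C} hold. There exist $\sigma_0,C>0$, independent of $\eps>0$ and $K\in(0,\infty]$, with the following property. Every solution of \eqref{CPeq} on $[0,T]$ with $r(0)=r_*(0)$, $\dot r(0)=\dot r_*(0)$ and
\[
\sigma:=D(0)+\eps^2+K^{-1}\le\sigma_0
\]
satisfies \eqref{est1} and \eqref{est2} on $[0,T]$.
\end{theorem}

\begin{proof}
Decrease $\varrho$ so that Lemma \ref{L:coer} holds with $\varrho_0\ge\varrho$ on the closed $\varrho$-neighbourhood of $r_*([0,T])$. Take $\sigma_0<\varrho^2$, and let $[0,\tau]$ be the largest subinterval of $[0,T]$ on which \eqref{boot} holds. On it we define
\begin{gather*}
e=\tfrac\eps2\|\eta\|_0^2+E(r,\Psi)-E_0(r),\\
u_j=\eps\la\eta,\xi_j\ra,\qquad w_j=\eps\la\eta,\xi_{jk}\ra\dot r^k,\qquad U_j=\eps\la\delta,\xi_j\ra,\qquad W_j=\eps\la\delta,\xi_{jk}\ra\dot r^k.
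\end{gather*}
We check the hypotheses of Lemma \ref{L:stab} with $\kappa=K^{-1}$. By \eqref{coer}, $e$ is comparable to $D$. The bounds \eqref{H1} follow from this, \eqref{Hardy} and the last identity in \eqref{id1}. Since $\|\dot\Psi\|_0\le C+\|\eta\|_0$ and $\|\delta\|_1\le1$, we also have
\begin{equation}\label{small}
\eps\|\delta\|_1\big(1+\|\dot\Psi\|_0\big)^2\le C\big(\eps\|\delta\|_1+\eps\|\eta\|_0^2\big)\le C\theta.
\end{equation}

\emph{Step 1: the motion of $\varphi$.} Locally in time, $\varphi=\Phi(r)O$, where $O$ is the polar factor of $[\Phi(r),\Psi]$ and is $C^1$ in $t$. With the skew matrix $\omega=O^\top\dot O+O^\top A_kO\,\dot r^k$, we get
\begin{equation}\label{dots}
\dot\varphi=\xi_k\dot r^k+\varphi\omega,\qquad\dot\xi_j=\xi_{jk}\dot r^k+\xi_j\omega,\qquad\dot\xi_{jk}=\xi_{jkl}\dot r^l+\xi_{jk}\omega,
\end{equation}
in $H^1$, $H^0$ and $H^{-1}$ respectively. In particular, $\dot\delta=\eta-\varphi\omega$.

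The matrix $B=[\varphi,\Psi]=I-\frac12[\delta,\delta]$ is symmetric. Using $[\xi_k,\varphi]=0$ and $[\Psi,\dot\Psi]=0$, we find
\[
\dot B=[\xi_k,\delta]\dot r^k-\omega B-[\delta,\dot\Psi].
\]
The skew part of the right-hand side must vanish. The skew part of $\omega B$ is $\frac12(\omega B+B\omega)$, and $|B-I|\le1/8$. Hence
\begin{equation}\label{omega}
|\omega|\le C\|\delta\|_0\big(1+\|\dot\Psi\|_0\big).
\end{equation}

\emph{Step 2: proof of \eqref{H2}.} The Leibniz rule and \eqref{dots} give
\begin{align*}
\dot U_j-u_j&=\eps\la\delta,\xi_{jk}\dot r^k+\xi_j\omega\ra,\\
\dot W_j-w_j&=-\eps\la\varphi\omega,\xi_{jk}\ra\dot r^k+\eps\la\delta,\xi_{jkl}\dot r^l+\xi_{jk}\omega\ra\dot r^k+\eps\la\delta,\xi_{jk}\ra\ddot r^k.
\end{align*}
The pairing with $\xi_{jkl}\in H^{-1}$ is $O(\|\delta\|_1)$. By \eqref{omega} and \eqref{small}, both right-hand sides are $O(\theta)$.

\emph{Step 3: proof of \eqref{H3}.} We have $p_j=(M\dot r)_j+\eps\la\dot\Psi,\xi_j\ra$. By \eqref{CPeq} and \eqref{dots},
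\begin{align}
\dot p_j={}&-\partial_jE(r,\Psi)-\la E'(r,\Psi)-\Psi\Lambda,\xi_j\ra\notag\\
&+\eps\la\dot\Psi,\xi_{jk}\ra\dot r^k+\eps\la\dot\Psi,\xi_j\omega\ra+\la(1-\Pi_K)E'(r,\Psi),\xi_j\ra.\label{pdot}
\end{align}
Consider the second line. By \eqref{id1}, its first term equals $w_j+\frac\eps2\dot r\cdot\partial_jg\,\dot r$. Its second term is $O(\theta)$ by \eqref{omega} and \eqref{small}. Since $(1-\Pi_K)\Delta\Psi=0$, its third term equals
\[
\la2V_r\Psi+\cF'(\Psi),(1-\Pi_K)\xi_j\ra=O\big(K^{-1}\|\xi_j\|_1\big)=O(\theta).
\]
We turn to the first line. By \eqref{id1}, \eqref{Hardy} and \eqref{Taylor},
\begin{align*}
\partial_jE(r,\Psi)&=\partial_jE_0(r)+2\la\partial_jV_r\varphi,\delta\ra+O(\|\delta\|_1^2),\\
\la E'(r,\Psi)-\Psi\Lambda,\xi_j\ra&=\la L\delta,\xi_j\ra+\la\Psi(\Lambda_\varphi-\Lambda),\xi_j\ra+O(\|\delta\|_1^2).
\end{align*}
The two terms linear in $\delta$ cancel to leading order. Indeed, by \eqref{id2} and \eqref{gauge},
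\[
2\la\partial_jV_r\varphi,\delta\ra+\la L\delta,\xi_j\ra=\la\varphi S_j,\delta\ra=\tr\big(S_j^\top[\varphi,\delta]\big)=O(\|\delta\|_0^2).
\]
Next, \eqref{Lambda} and \eqref{Taylor} give $|\Lambda-\Lambda_\varphi|\le C(\|\delta\|_1+\eps\|\dot\Psi\|_0^2)$. Since $[\Psi,\xi_j]=[\delta,\xi_j]$, estimate \eqref{small} yields
\[
|\la\Psi(\Lambda_\varphi-\Lambda),\xi_j\ra|\le C\|\delta\|_0\big(\|\delta\|_1+\eps\|\dot\Psi\|_0^2\big)\le C\theta.
\]
The first line of \eqref{pdot} is therefore $-\partial_jE_0(r)+O(\theta)$, and \eqref{H3} follows.

\emph{Step 4: proof of \eqref{H4}.} Substituting $\dot\Psi=\eta+\xi_k\dot r^k$ in the total energy gives
\[
\mathcal E=e+E_0(r)+\tfrac12\dot r\cdot M_\eps(r)\dot r+u\cdot\dot r.
\]
Since $\mathcal E$ is constant and $u$ is $C^1$, the function $e$ is $C^1$. Differentiating, and using $p=M_\eps(r)\dot r+u$, we obtain
\[
\dot e=-\big(\dot p+\partial E_0(r)-\tfrac\eps2\partial g(r)(\dot r,\dot r)\big)\cdot\dot r-u\cdot\ddot r.
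\]
Thus \eqref{H4} is a consequence of \eqref{H3}.

Lemma \ref{L:stab} and \eqref{qr} now give \eqref{est1}--\eqref{est2} on $[0,\tau]$, with constants independent of $\eps$, $K$ and $\tau$. For small $\sigma_0$ the inequalities \eqref{boot} are strict at time $\tau$. By continuity, $\tau=T$.
\end{proof}

\begin{corollary}\label{Cor}
Let $K=\infty$, $r(0)=r_*(0)$, $\dot r(0)=\dot r_*(0)$ and $\Psi(0)\in\cG(r_*(0))$. For small $\eps$, every solution of \eqref{CPeq} has the following properties on $[0,T]$.
\begin{enumerate}[\upshape1)]
\item If $\|\dot\Psi(0)\|_0$ is bounded uniformly in $\eps$, for instance if $\dot\Psi(0)=0$, then
\[
|r-r_*|+|\dot r-\dot r_*|\le C\eps,\qquad\dist_{H^1}(\Psi,\cG(r_*))\le C\eps^{1/2}.
\]
\item If $\dot\Psi(0)=\xi_k\dot r^k(0)$, then in addition
\[
\dist_{H^1}(\Psi,\cG(r_*))\le C\eps,\qquad|r-q_\eps|\le C\eps^2,\qquad|\dot r-\dot q_\eps|\le C\eps^{3/2}.
\]
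\item If $\dot r(0)=0$, $\dot\Psi(0)=0$ and $\partial E_0(r(0))\ne0$, then $\max_{[0,T]}|r-r_*|\ge c\eps$ for some $c>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $D(0)=O(\eps)$ in case 1), and $D(0)=0$ in cases 2) and 3). By Proposition \ref{P:reg}, $\dist_{H^1}(\Psi,\cG(r_*))\le\sqrt D+C|r-r_*|$. Thus 1) and 2) follow from Theorem \ref{T:II}.

Equation \eqref{ren} is now smooth in all its variables, including $\eps$. Hence $q_\eps=r_*+\eps s+O(\eps^2)$ for a smooth curve $s$, and $r=r_*+\eps s+O(\eps^2)$ by 2). In case 3), $\ddot q_\eps(0)=-M_\eps^{-1}\partial E_0$, so that
\[
\ddot s(0)=M^{-1}gM^{-1}\partial E_0,
\]
with everything evaluated at $r(0)$. This vector is nonzero because $g$ is positive definite. Therefore $s$ does not vanish identically.
\end{proof}

\begin{remark}
For finite $K$, project the data of Corollary \ref{Cor} as in \eqref{proj}. Since $\cG(r)\subset H^2$ and $\xi_j\in H^1$, this gives $D(0)=O(\eps+K^{-2})$ in case 1) and $D(0)=O(K^{-2})$ in case 2). We obtain $|r-r_*|\le C(\eps+K^{-1})$ and $|r-q_\eps|\le C(\eps^2+K^{-1})$, respectively. We have not tried to optimize the power of $K$.
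\end{remark}

\begin{remark}
The constants depend on $T$ and on the molecular system, in particular on $N$ and on the coercivity of $L$. We do not claim uniqueness for \eqref{CPeq}; the estimates hold for every solution. Assumption \ref{B} does not include gradient-corrected functionals.
\end{remark}

\subsection{A reduced Hartree--Fock example}

Take $\alpha=0$ and $h=0$. For $\varphi\in\cM$, let $\mathfrak h_\varphi=-\frac12\Delta+V_r+G*|\varphi|^2$ be the mean field operator, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$. In this model Assumption \ref{C} follows from the spectral gap.

\begin{proposition}
Let $\cO\subset\cR$ be open. Suppose that for each $r\in\cO$ there is $\varphi\in\cM$ with $\mathfrak h_\varphi\varphi_a=\lambda_a\varphi_a$ for $a=1,\dots,N$, and with $\lambda_N<\lambda_{N+1}$. Then Assumption \ref{C} holds, and $\cG(r)$ is the set of global minimizers. If $N=1$, the hypothesis holds with $\cO=\cR$, and Theorem \ref{T:II} applies to every initial position and velocity and every $T$.
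\end{proposition}

\begin{proof}
Set $\mathcal C(\rho)=\iint G(y-z)\rho(y)\rho(z)\,dy\,dz\ge0$. For $\Psi\in\cM$,
\[
E(r,\Psi)-E(r,\varphi)=\sum_a\Big(\int\psi_a\,\mathfrak h_\varphi\psi_a-\lambda_a\Big)+\frac12\,\mathcal C\big(|\Psi|^2-|\varphi|^2\big).
\]
The sum is nonnegative. Because of the gap, it vanishes only if $\Psi\in\varphi\,O(N)$. This orbit is therefore the set of minimizers, and condition 1) follows from Remark \ref{R:C}.

The potential of $\mathfrak h_\varphi$ belongs to $L^2$. By Harnack's inequality its first eigenfunction does not vanish, which gives condition 2). If $[\varphi,\zeta]=0$, then
\[
\la L\zeta,\zeta\ra=2\sum_a\int\zeta_a(\mathfrak h_\varphi-\lambda_a)\zeta_a+4\,\mathcal C(\varphi\cdot\zeta)\ge2(\lambda_{N+1}-\lambda_N)\|\zeta\|_0^2.
\]
This is condition 3).

Let $N=1$. A minimizer $\varphi$ exists by \eqref{lower}, and we may replace it by $|\varphi|$. It is then a nonnegative eigenfunction of $\mathfrak h_\varphi$, so its eigenvalue is the lowest one and is simple. Finally, $E_0\ge E_{nn}-C$, so conservation of energy shows that Born--Oppenheimer trajectories stay in $\cR$ for all times.
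\end{proof}

\appendix

\section{Regularity of the ground state}\label{S:App}

We prove Proposition \ref{P:reg}. The map $r\mapsto V_r$ is too singular for a direct use of the implicit function theorem. Following \cite{Hu}, we first bring the nuclei back to fixed positions.

\emph{Step 1: the change of variables.} Fix $r^0=(R_1^0,\dots,R_n^0)\in\cO$ and $\Phi_0\in\cG(r^0)$. Choose functions $\chi_m\in C^\infty(\Omega)$ with disjoint supports and with $\chi_m=1$ near $R_m^0$. For $r$ near $r^0$, the map
\[
\gamma_r(y)=y+\sum_m\chi_m(y)(R_m-R_m^0)
\]
is a diffeomorphism of $\Omega$. Let $J_r$ be its Jacobian and set $T_r\Psi=J_r^{1/2}\,\Psi\circ\gamma_r$. The operator $T_r$ is unitary on $H^0$ and preserves $[\cdot,\cdot]$. Both $T_r$ and $T_r^{-1}$ are bounded and strongly continuous in $r$ on every $H^s$, $s\in\mathbb Z$.

On smooth functions, $\partial_jT_r^{-1}=T_r^{-1}B_j(r)$, where $B_j(r)$ is a first order differential operator with coefficients smooth in $(y,r)$. By density, if $\Theta(r)$ is smooth with values in $H^s$, then $T_r^{-1}\Theta$ is $C^1$ with values in $H^{s-1}$, and
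\begin{equation}\label{loss}
\partial_j\big(T_r^{-1}\Theta\big)=T_r^{-1}\big(\partial_j\Theta+B_j\Theta\big).
\end{equation}
Here $\partial_j\Theta+B_j\Theta$ is smooth with values in $H^{s-1}$.

\emph{Step 2: the transformed equation.} We claim that $\mathcal N(r,\Theta)=T_rE'(r,T_r^{-1}\Theta)$ is smooth from a neighbourhood of $(r^0,\Phi_0)$ in $\R^d\times H^2$ to $H^0$. We consider its terms in turn.
\begin{itemize}
\item $T_r\Delta T_r^{-1}$ is a second order operator with coefficients smooth in $(y,r)$.
\item Near $R_m^0$ we have $\gamma_r(y)-R_m=y-R_m^0$. Hence $V_r\circ\gamma_r-V_{r^0}$ is smooth in $(y,r)$.
\item Convolution with $G$ equals $4\pi((P_0-\Delta)^{-1}-P_0)$, where $P_0$ is the projection on constants. The operators $T_r(P_0-\Delta)T_r^{-1}$ form a smooth family of isomorphisms $H^2\to H^0$. Thus $\mathcal K_r=T_r(G*)T_r^{-1}$ is a smooth family of bounded operators $H^0\to H^2$. The nonlocal terms are sums of the products $J_r^{-1/2}\,\mathcal K_r(J_r^{-1/2}\Theta_a\Theta_b)\,\Theta_c$, and are smooth.
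\item The local term is $2h'(J_r^{-1}|\Theta|^2)\Theta$. It is smooth because $H^2\subset C^0$ and $\min|\Phi_0|>0$.
\end{itemize}
The same formulas show that $E(r,T_r^{-1}\Theta)$ is smooth in $(r,\Theta)$.

Consider the following system for $(\Theta,\Lambda)\in H^2\times\R^{N\times N}$:
\begin{equation}\label{IFT}
\mathcal N(r,\Theta)-\Theta\Lambda=0,\qquad\big([\Theta,\Theta]-I\big)+\big([\Phi_0,\Theta]-[\Theta,\Phi_0]\big)=0.
\end{equation}
The second equation says that $\Theta\in\cM$ and that $[\Phi_0,\Theta]$ is symmetric. The linearization at $(r^0,\Phi_0,\Lambda_{\Phi_0})$ is
\[
(\zeta,\ell)\longmapsto\big(L\zeta-\Phi_0\ell,\ 2[\Phi_0,\zeta]\big).
\]
This is a compact perturbation of the isomorphism $(\zeta,\ell)\mapsto((1-\Delta)\zeta,\ell)$. An element of its kernel satisfies $[\Phi_0,\zeta]=0$ and $\la L\zeta,\zeta\ra=0$. So $\zeta=0$ by Assumption \ref{C}-3), and then $\ell=0$. The linearization is thus invertible, and \eqref{IFT} has a locally unique solution $(\Theta(r),\Lambda(r))$, smooth in $r$.

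\emph{Step 3: identification of the branch.} By Assumption \ref{C}-1), there are $\varphi_r\in\cG(r)$ with $\varphi_r\to\Phi_0$ in $H^1$ as $r\to r^0$. Multiplying by a polar factor, which tends to $I$, we may assume that $[\Phi_0,T_r\varphi_r]$ is symmetric. Then $(T_r\varphi_r,\Lambda_{\varphi_r})$ solves \eqref{IFT}, and $\Lambda_{\varphi_r}\to\Lambda_{\Phi_0}$. Moreover,
\[
\big(T_r(1-\Delta)T_r^{-1}\big)T_r\varphi_r=T_r\big(\varphi_r(I+\Lambda_{\varphi_r})-2V_r\varphi_r-\cF'(\varphi_r)\big).
\]
The right-hand side converges in $H^0$. The operator on the left converges to $1-\Delta$ in norm from $H^2$ to $H^0$. Hence $T_r\varphi_r\to\Phi_0$ in $H^2$, and local uniqueness gives $T_r\varphi_r=\Theta(r)$ for $r$ near $r^0$.

Therefore $\Phi(r)=T_r^{-1}\Theta(r)$ belongs to $\cG(r)$. Iterating \eqref{loss} shows that $\Phi$ is $C^i$ with values in $H^{2-i}$. With $\Theta_j=\partial_j\Theta+B_j\Theta$, the functions
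\[
E_0=E(r,T_r^{-1}\Theta),\qquad\Lambda_\Phi=\Lambda(r),\qquad A_j=[\Theta,\Theta_j],\qquad\la\partial_j\Phi,\partial_k\Phi\ra=\la\Theta_j,\Theta_k\ra
\]
are smooth in $r$. This completes the proof.\qed

\end{document}
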